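\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{\bf The fully balanced set condition for the\\ classical distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with a $Q$-polynomial primitive idempotent $E$. Starting from the characteristic vectors $\hat x,\hat y$ of two vertices, build any vector $p(x,y)$ using linear combinations, entrywise products, and the adjacency matrix. We call $\Gamma$ fully balanced if $Ep(x,y)-Ep(y,x)$ is always a multiple of $E\hat x-E\hat y$. This condition implies the balanced set condition, and it is strictly stronger than the bbalanced set condition that Terwilliger and Williford obtained for certain bilinear forms graphs. We prove that all bilinear, alternating, and Hermitian forms graphs are fully balanced, as are the Johnson, Hamming, Grassmann, and dual polar graphs and their distance-transitive relatives. In fact we obtain one balanced set equation for each orbit of a two-vertex stabilizer on the whole vertex set. As an application, we prove two conjectures of Terwilliger and Williford about the Norton algebra and disprove two others. We also show that the Doob graphs and the twisted Grassmann graphs fail the bbalanced set condition.
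\end{abstract}

\section{Introduction}

Consider a distance-regular graph $\Gamma$ with vertex set $X$, diameter $D\geq 3$, and a $Q$-polynomial primitive idempotent $E$ (Section 2 explains the notation). In \cite{QPchar}, Terwilliger showed that for $x,y\in X$ and $0\le i,j\le D$,
\begin{equation}\label{eq:BSC}
\sum_{z\in\Gamma_i(x)\cap\Gamma_j(y)}E\hat z-\sum_{z\in\Gamma_j(x)\cap\Gamma_i(y)}E\hat z\in\Span\{E\hat x-E\hat y\}.
\end{equation}
This is the balanced set condition. We recall the later work that is closest to our topic. In \cite{norton2}, the condition leads to a symmetric formula for the Norton product $E\hat x\star E\hat y$. In \cite{NT}, a variation called the Norton-balanced condition is tested on the infinite families listed in \cite[Section~6.4]{bbit}. In \cite{seong1,seong2}, Seong finds the vectors of $EV$ fixed by a two-vertex stabilizer in a Grassmann graph, and the orbits of this stabilizer on a local graph. In \cite{TW0}, Terwilliger and Williford construct an equitable partition for the bilinear forms graph.

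\medskip\noindent
Our starting point is their paper \cite{TW}. It treats the graph of $m\times n$ matrices over ${\rm GF}(q)$, assuming that
\begin{equation}\label{eq:TWhyp}
n>m=D\ge3,\qquad q\ne2,\qquad 2\le\partial(x,y)\le D-1.
\end{equation}
There are two main results. By \cite[Theorem~8.1]{TW}, certain partitions $\{O_i\}_{i=1}^6$ of $\Gamma(x)$ and $\{O'_i\}_{i=1}^6$ of $\Gamma(y)$ satisfy
\begin{equation}\label{eq:six}
E\widehat O_i-E\widehat O'_i\in\Span\{E\hat x-E\hat y\}\qquad(1\le i\le 6).
\end{equation}
By \cite[Theorem~12.17]{TW}, if $\{z_i,z_i'\}=\{x,y\}$ for $1\le i\le \ell$ then
\begin{equation}\label{eq:bb}
E\hat z_1\star(E\hat z_2\star(\cdots\star E\hat z_\ell))-E\hat z'_1\star(E\hat z'_2\star(\cdots\star E\hat z'_\ell))\in\Span\{E\hat x-E\hat y\}.
\end{equation}
This is called the bbalanced set condition. Problem 13.1 of \cite{TW} asks for graphs that satisfy it at every pair of distinct vertices; we call such graphs \emph{bbalanced}.

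\medskip\noindent
We place \eqref{eq:BSC}, \eqref{eq:six}, \eqref{eq:bb} inside one condition. An \emph{expression} is a formula $p(x,y)$ built from $\hat x,\hat y$ in finitely many steps, each step being a real linear combination, an entrywise product, or multiplication by the adjacency matrix. We call $\Gamma$ \emph{fully balanced} with respect to $E$ if
\begin{equation}\label{eq:full}
Ep(x,y)-Ep(y,x)\in\Span\{E\hat x-E\hat y\}
\end{equation}
for every expression $p$ and all distinct $x,y\in X$. Among other things, this gives \eqref{eq:bb} with the parentheses in any position.

\medskip\noindent
We will establish this condition for the following graphs of diameter $D\ge 3$:
\begin{enumerate}
\item[(a)] the bilinear, alternating, and Hermitian forms graphs;
\item[(b)] the Johnson, Odd, folded Johnson, Hamming, and Grassmann graphs;
\item[(c)] the dual polar and half dual polar graphs;
\item[(d)] the halved, folded, and folded halved cubes.
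\end{enumerate}
For the Odd graphs and the Hermitian forms graphs, $E$ belongs to the least eigenvalue. For the other graphs, $E$ belongs to the second largest eigenvalue. We also allow the second $Q$-polynomial idempotent of the $D$-cube ($D$ even), of the halved and folded $(2D+1)$-cubes, and of the dual polar graph ${}^2A_{2D-1}(q)$. To our knowledge, the list contains every known family of distance-transitive $Q$-polynomial graphs with unbounded diameter and valency at least 3.

\begin{theorem}\label{thm:main}
Let $\Gamma,E$ be as above, and let $x,y$ be vertices at distance $k\geq1$. There is an equitable partition of $X$ having $\{x\},\{y\}$ as cells, and an involution $\Omega\mapsto\Omega^\dagger$ of its cells, with the following properties. The involution exchanges $\{x\},\{y\}$ and preserves the cell sizes and the quotient matrix. Each cell $\Omega$ lies in some $\Gamma_i(x)\cap\Gamma_j(y)$, and
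\begin{equation}\label{eq:cell}
E\widehat\Omega-E\widehat{\Omega^\dagger}=|\Omega|\,\frac{\theta^*_i-\theta^*_j}{\theta^*_0-\theta^*_k}\,(E\hat x-E\hat y).
\end{equation}
Moreover, $\Gamma$ is fully balanced with respect to $E$.
\end{theorem}

\noindent
For the bilinear forms graph, Theorem \ref{thm:main} removes the assumptions \eqref{eq:TWhyp} and replaces the six subsets of $\Gamma(x)$ by all orbits of a two-vertex stabilizer on $X$. In cases (b)--(d) the involution is induced by an automorphism of $\Gamma$. In case (a) the obvious automorphism fails once $q\ge4$. We use instead an action of the symmetric group of ${\rm GF}(q)$ on the orbits, defined by permuting the eigenvalues of a matrix pencil.

\medskip\noindent
This action also decides the four conjectures in \cite{TW}. They concern the span $S$ of the six vectors $E\widehat O_i$, and two hyperplanes $\Sym(S)$, $\omega^\perp$ of $S$. We show that $S$ and $\Sym(S)$ are subalgebras of the Norton algebra, as conjectured. We show that they are generated by $E\hat x,E\hat y$ and by $E\hat x+E\hat y$, respectively. The conjectured answers $\omega^\perp$ and $\omega^\perp\cap\Sym(S)$ are therefore too small.

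\medskip\noindent
Here is a guide to the paper. Section 2 fixes notation. In Section 3, we reduce Theorem \ref{thm:main} to the existence of an object called a mirror. In Sections 4--7, we construct mirrors for the forms graphs. In Section 8, we do the same for the remaining graphs. Section 9 is about the conjectures, Section 10 gives graphs that are not fully balanced, and Section 11 lists open problems. Our principal results are Theorems \ref{thm:main}, \ref{thm:forms}, and \ref{thm:conj}.

\section{Preliminaries}

This section collects notation; for background see \cite{bbit,bcn}. Throughout, $\Gamma$ is a distance-regular graph with vertex set $X$, distance $\partial$, and diameter $D\ge3$. The set of vertices at distance $i$ from $x$ is $\Gamma_i(x)$, and $\Gamma(x)=\Gamma_1(x)$.

We view $V=\mathbb R^X$ as the space of functions on $X$, with its usual inner product and entrywise product $\circ$. The characteristic vectors of a vertex $x$ and a subset $\Omega$ are written $\hat x$ and $\widehat\Omega$. The distance matrices $A_i$, the all-ones matrix $J$, and the primitive idempotents are polynomials in the adjacency matrix $A=A_1$.

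We fix a $Q$-polynomial primitive idempotent $E$. Its dual eigenvalues $\theta^*_0,\ldots,\theta^*_D$ are distinct, and
\begin{equation}\label{eq:ip}
\langle E\hat x,E\hat y\rangle=|X|^{-1}\theta^*_{\partial(x,y)}\qquad(x,y\in X).
\end{equation}
Thus $E\hat x\ne E\hat y$ if $x\ne y$. The \emph{Norton algebra} \cite{norton} is $EV$ with the commutative product $u\star v=E(u\circ v)$.

A partition of $X$ is \emph{equitable} if the span of the characteristic vectors of its cells is $A$-invariant. The matrix of $A$ on these vectors is the \emph{quotient matrix}. The orbits of a group $K$ of automorphisms form an equitable partition. For a $K$-module $W$, the subspace of fixed vectors is written $W^K$.

\section{Mirrors and the fully balanced set condition}

In this section we fix vertices $x,y$ at distance $k\ge1$, and isolate the structure that produces \eqref{eq:full}.

\begin{definition}\label{def:mirror}
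Consider an equitable partition of $X$ having $\{x\},\{y\}$ as cells, and a size-preserving involution $\dagger$ of its cells. Let $U$ be the span of the characteristic vectors of the cells, and let $\tau:U\to U$ be the linear map $\widehat\Omega\mapsto\widehat{\Omega^\dagger}$. These data form a \emph{mirror} for $x,y$ if
\begin{enumerate}
\item[(i)] $\tau\hat x=\hat y$;
\item[(ii)] $\tau$ commutes with $A$ on $U$;
\item[(iii)] $1-\tau$ has rank at most one on $EU$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:mirror}
Given a mirror for $x,y$, the following hold.
\begin{enumerate}
\item[\rm(i)] Every expression $p$ satisfies \eqref{eq:full}.
\item[\rm(ii)] Every cell $\Omega$ lies in some $\Gamma_i(x)\cap\Gamma_j(y)$ and satisfies \eqref{eq:cell}.
\item[\rm(iii)] $EU$ is a subalgebra of the Norton algebra. The map $\tau$ acts on $EU$ as the orthogonal reflection along $E\hat x-E\hat y$, and this reflection is an algebra automorphism.
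\end{enumerate}
\end{proposition}
\begin{proof}
The space $U$ is closed under $A$ and $\circ$, and $\tau$ respects both operations. By induction on $p$, we have $p(x,y)\in U$ and $\tau p(x,y)=p(y,x)$. Since $(1-\tau)E\hat x=E\hat x-E\hat y\neq0$,
\begin{equation}\label{eq:image}
E(1-\tau)U=(1-\tau)EU=\Span\{E\hat x-E\hat y\}.
\end{equation}
This proves (i). Taking $p=A_i\hat x\circ A_j\hat y$, we see that $\Gamma_i(x)\cap\Gamma_j(y)$ is a union of cells, which $\dagger$ carries into $\Gamma_j(x)\cap\Gamma_i(y)$. Now (ii) follows from \eqref{eq:image}; to find the scalar, take the inner product with $E\hat x$. Finally, $\tau$ preserves $\star$ because it respects $E$ and $\circ$. It is orthogonal because $\dagger$ preserves sizes. With \eqref{eq:image} this gives (iii).
\end{proof}

\begin{lemma}
Assume that \eqref{eq:full} holds for all $p$. Then \eqref{eq:BSC} holds, and \eqref{eq:bb} holds for every arrangement of the parentheses. In the setting of \cite{TW}, so does \eqref{eq:six}.
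\end{lemma}
\begin{proof}
The vector $A_i\hat x\circ A_j\hat y$ is an expression, and so is any Norton product of copies of $E\hat x,E\hat y$. By \cite[Proposition~6.1]{TW}, each $O_i$ is defined by prescribing the values of some of the functions
\[
A\hat x,\qquad A_{k-1}\hat y,\qquad A_k\hat y,\qquad A_{k+1}\hat y,\qquad A(A\hat x\circ A_{k\pm1}\hat y).
\]
These take values in $\{0,1,\ldots,|X|\}$, and $J\hat x$ is the identity for $\circ$. Lagrange interpolation gives an expression $p_i$ with $p_i(x,y)=\widehat O_i$ and $p_i(y,x)=\widehat O'_i$.
\end{proof}

\section{The forms graphs}

We now set up the three families in (a) so that they can be treated together. Let $F={\rm GF}(q)$, and fix one of the following cases.
\begin{itemize}
\item \emph{Bilinear}: a size is a pair $d=(m,n)$, and $X_d$ consists of the $m\times n$ matrices over $F$.
\item \emph{Alternating}: a size is an integer $d$, and $X_d$ consists of the $d\times d$ skew-symmetric matrices over $F$ with zero diagonal.
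\item \emph{Hermitian}: a size is an integer $d$, and $X_d$ consists of the $d\times d$ Hermitian matrices over ${\rm GF}(q^2)$.
\end{itemize}
Matrices with no rows or no columns are permitted. Put $\rho(z)=\frac12\rank z$ in the alternating case and $\rho(z)=\rank z$ otherwise. The forms graph has vertex set $X_d$ and distance $\partial(z,z')=\rho(z-z')$ \cite[Section~9.5]{bcn}. Translations are automorphisms.

A \emph{substitution} $X_d\to X_e$ is a pair of matrices $g=(g_1,g_2)$ of the appropriate shapes, acting by $g\cdot z=g_1zg_2^t$. We require $g_2=g_1$ in the alternating case and $g_2=\overline{g_1}$ in the Hermitian case. The invertible substitutions of $X_d$ are automorphisms of the graph, and their orbits are the level sets of $\rho$.

For $v,z\in X_d$ put $[v,z]=\sum v_{ij}z_{ij}$, where the sum is over $i<j$ in the alternating case and over all $i,j$ otherwise. This is a nondegenerate $F$-valued bilinear form, and
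\begin{equation}\label{eq:adj}
[v,g\cdot z]=[g^t\cdot v,z],\qquad\text{where } g^t=(g_1^t,g_2^t).
\end{equation}
Fix a nontrivial additive character $\psi$ of $F$, and put $\chi_v(z)=\psi([v,z])$. The characters $\chi_v$ form an eigenbasis for $A$. By \eqref{eq:adj}, the eigenvalue of $\chi_v$ depends only on $\rho(v)$. Since there are $D+1$ eigenvalues, we may label the primitive idempotents so that the complexification of $E_jV$ has basis $\{\chi_v\mid\rho(v)=j\}$. This is the usual $Q$-polynomial ordering, and $E=E_1$.

\section{Pencils of forms}

We keep the notation of Section 4. In this section we split a pair of forms according to its eigenvalues, and evaluate a character sum.

A \emph{pencil} of size $d$ is a pair $M=(y,z)\in X_d\times X_d$. Substitutions act on both entries. Two pencils are \emph{equivalent} if an invertible substitution carries one to the other. Let $\mathcal P_d$ be the set of equivalence classes. Direct sums are formed block diagonally. For $c\in F$ put $M[c]=(y,z+cy)$.

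\begin{definition}
The \emph{generic rank} of $M=(y,z)$ is the rank of $z-\lambda y$, where $\lambda$ is an indeterminate. Call $M$ \emph{neutral} if $\rank(z-sy)$ equals the generic rank for all $s\in F$. For $s\in F$, call $M$ \emph{$s$-primary} if $y$ is invertible and $y^{-1}z-sI$ is nilpotent.
\end{definition}

\noindent We will use three classical theorems.
\begin{enumerate}
\item[(K)] (Kronecker; see \cite{dieu}.) Over any field, a pair of $m\times n$ matrices is equivalent under $GL_m\times GL_n$ to a direct sum of indecomposable pairs, unique up to order and equivalence. An indecomposable pair $(y,z)$ either has $\rank(z-sy)$ equal to its generic rank for all scalars $s$, or is equivalent to $(I,C)$ with $C$ the companion matrix of a power of an irreducible polynomial.
\item[(S)] (Scharlau \cite{scharlau}.) Over any field, a finite-dimensional space with two alternating forms is a direct sum of two subspaces, each totally isotropic for both forms.
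\item[(L)] (Lang--Steinberg; see \cite[Theorem~21.11]{MT}.) Let a connected linear algebraic group $G$ with Steinberg endomorphism $\phi$ act transitively on a set that has a compatible action of $\phi$. Then the set has a $\phi$-fixed point. If the stabilizers are closed and connected, then the fixed points form one orbit of $G^\phi$.
\end{enumerate}

\begin{lemma}\label{lem:decomp}
Every pencil $M$ is equivalent to a pencil
\begin{equation}\label{eq:decomp}
M_*\oplus\bigoplus_{s\in F}M_s,
\end{equation}
where $M_*$ is neutral and each $M_s$ is $s$-primary. Summands may be empty.
\end{lemma}
\begin{proof}
In the bilinear case apply (K). Let $M_s$ collect the blocks that belong to powers of $\lambda-s$, and let $M_*$ collect the remaining blocks. The same argument works over any extension field of $F$, and shows that the summands are unique up to equivalence.

In the alternating case, (S) allows us to assume that
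\begin{equation}\label{eq:hyp}
y=\begin{pmatrix}0&y_0\\-y_0^t&0\end{pmatrix},\qquad z=\begin{pmatrix}0&z_0\\-z_0^t&0\end{pmatrix}.
\end{equation}
A decomposition of the bilinear pencil $(y_0,z_0)$ now gives one for $M$.

In the Hermitian case, work over the algebraic closure of $F$. Write $z^{(q)}$ for the entrywise $q$th power, and define $\phi(z)=(z^{(q)})^t$ and $\phi(g_1,g_2)=(g_2^{(q)},g_1^{(q)})$. These maps are compatible with the action of $GL_d\times GL_d$ on pairs of matrices. Their fixed points are the Hermitian matrices and the invertible Hermitian substitutions. Decompose $M$ as a bilinear pencil over the closure; all summands are square. Since $\phi$ fixes $M$ and preserves the properties of being neutral and $s$-primary, the orbit of each summand is $\phi$-stable. By (L) we may choose each summand Hermitian. The stabilizer of $M$ is isomorphic to the unit group of the algebra $\{(a,b)\mid ay=yb,\ az=zb\}$, so it is connected. By (L) again, $M$ is equivalent to \eqref{eq:decomp} as a Hermitian pencil.
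\end{proof}

\begin{definition}
For pencils $M=(y,z)$ and $N=(v,u)$ of sizes $d$ and $e$, put
\[
r(M,N)=\rank(v\otimes z-u\otimes y).
\]
Let $\Phi(M,N)$ be the average of $\psi([v,g\cdot z]-[u,g\cdot y])$ over all substitutions $g:X_d\to X_e$, invertible or not.
\end{definition}

\noindent The function $r$ is symmetric, depends only on the two classes, and is additive over direct sums in each argument.

\begin{lemma}\label{lem:gauss}
Write $r=r(M,N)$. In the bilinear, alternating, and Hermitian cases, $\Phi(M,N)$ equals $q^{-r}$, $q^{-r/2}$, and $(-q)^{-r}$, respectively.
\end{lemma}
\begin{proof}
In the bilinear case, the argument of $\psi$ is a bilinear form in $g_1,g_2$ with matrix $v\otimes z-u\otimes y$. Averaging over $g_1$ leaves the proportion of $g_2$ in its kernel, which is $q^{-r}$.

In the alternating case assume \eqref{eq:hyp}, and split the columns of $g_1$ accordingly as $(h_1\;h_2)$. The argument of $\psi$ is a bilinear form in $h_1,h_2$ with matrix $B=v\otimes z_0-u\otimes y_0$. After reordering, $v\otimes z-u\otimes y$ has zero diagonal blocks and off-diagonal blocks $B,B^t$. So $\rank B=r/2$.

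In the Hermitian case, the argument of $\psi$ is a Hermitian form of rank $r$ in the entries of $g_1$. Diagonalize it. Each nonzero diagonal entry $c$ contributes the factor
\[
q^{-2}\sum_{a\in{\rm GF}(q^2)}\psi(ca\bar a)=q^{-2}\bigl(1-(q+1)\bigr)=-q^{-1}.\qedhere
\]
\end{proof}

\noindent Fix a size $d$. Let $W_j$ be the space of complex functions $f$ on $X_d\times X_d$ that are constant on classes and satisfy $f(y,\cdot)\in\Span\{\chi_v\mid\rho(v)\le j\}$ for every $y$. The next proof is a triangularity argument in the manner of Lov\'asz \cite{lovasz}.

\begin{lemma}\label{lem:basis}
The functions $\Phi(\cdot,N)$, where $N=(v,u)$ runs over the classes in $\mathcal P_d$ with $\rho(v)\le j$, form a basis for $W_j$. In particular, the square matrix $(\Phi(M,N))_{M,N\in\mathcal P_d}$ is invertible.
\end{lemma}
\begin{proof}
The functions $e_N(y,z)=\psi([v,z]-[u,y])$ are the characters of $X_d\times X_d$. Their sums over the classes with $\rho(v)\le j$ form a basis for $W_j$. By \eqref{eq:adj}, $\Phi(\cdot,N)$ is the average of $e_{g\cdot N}$ over all substitutions $g$ of $X_d$. It is constant on classes, and $\rho(g\cdot v)\le\rho(v)$. So it lies in $W_j$, and it involves the class sum of $N$ with a positive coefficient.

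Let $w(N)$ be the dimension of the span of the columns of $v,u$, plus the dimension of the span of their rows. Then $w(g\cdot N)\le w(N)$. If equality holds, then $g_1,g_2$ are injective on the respective spans. They can then be replaced by invertible matrices without changing $g\cdot N$, so $g\cdot N$ is equivalent to $N$. Therefore the transition matrix is triangular with positive diagonal, when the classes are ordered by $w$. For the last assertion take $j$ maximal.
\end{proof}

\section{Permuting the eigenvalues of a pencil}

Our study of pencils now brings in the group $\mathfrak S$ of all permutations of the set $F$. For $\pi\in\mathfrak S$ and a pencil $M$ with a chosen decomposition \eqref{eq:decomp}, define
\begin{equation}\label{eq:action}
\pi M=M_*\oplus\bigoplus_{s\in F}M_s[\pi(s)-s].
\end{equation}
The summand $M_s[\pi(s)-s]$ is $\pi(s)$-primary.

In the bilinear case a pencil is a representation of the Kronecker quiver. There, permuting eigenvalues is a known symmetry of automorphism counts and Hall numbers; see \cite{hubery,DR,hennecart}. We borrow the idea from that theory. Our proofs do not use Hall algebras, and they cover the three cases at once.

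\begin{lemma}\label{lem:inv}
For decomposed pencils $M,N$ of any sizes, $\Phi(\pi M,\pi N)=\Phi(M,N)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gauss} it suffices to treat $r$. By additivity we may assume that each of $M=(y,z)$, $N=(v,u)$ is neutral or primary. If both are neutral then nothing changes. By symmetry, assume that $M$ is $s$-primary, with $\ell$ rows. If $N$ is also $s$-primary, then both pencils are shifted by the same $c$, and
\[
v\otimes(z+cy)-(u+cv)\otimes y=v\otimes z-u\otimes y.
\]
Otherwise $\rank(sv-u)$ equals the generic rank $r_0$ of $N$. So none of the $r_0$ nonzero entries in the Smith normal form of $\lambda v-u$ vanishes at $s$. Substitute $Z=y^{-1}z$ for $\lambda$. These entries become invertible matrices, whence
\[
r(M,N)=\rank(v\otimes Z-u\otimes I)=\ell r_0.
\]
The same computation applies to $\pi M,\pi N$, with the same $\ell$ and $r_0$.
\end{proof}

\begin{lemma}\label{lem:act}
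Formula \eqref{eq:action} defines an action of $\mathfrak S$ on $\mathcal P_d$ that preserves the rank of the first entry. The induced action on functions sends $\Phi(\cdot,N)$ to $\Phi(\cdot,\pi N)$, and leaves each $W_j$ invariant.
\end{lemma}
\begin{proof}
Choose one decomposition for each class. This gives a map $\pi:\mathcal P_d\to\mathcal P_d$. The matrix $\Phi$ has distinct rows by Lemma \ref{lem:basis}. So this map is injective by Lemma \ref{lem:inv}, and hence bijective. Suppose that another decomposition of $M$ leads to $M'$ in place of $\pi M$. Then $\Phi(M',\pi N)=\Phi(M,N)=\Phi(\pi M,\pi N)$ for all $N$, so $M'$ and $\pi M$ are equivalent. Thus \eqref{eq:action} is well defined on classes. It is then visibly an action, and it does not alter the first entry of \eqref{eq:decomp}. The last assertion follows from Lemmas \ref{lem:basis}, \ref{lem:inv}.
\end{proof}

\begin{lemma}\label{lem:size}
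The classes $M$ and $\pi M$ contain the same number of pencils.
\end{lemma}
\begin{proof}
For $M\in\mathcal P_e$ let $\mu(M)$ be the proportion of $X_e\times X_e$ lying in $M$. We show that $\mu$ is $\mathfrak S$-invariant on $\mathcal P_d$ by induction on $d$, with pairs ordered componentwise. For $N\in\mathcal P_d$ and $e\le d$ put
\[
\kappa_e(N)=\sum_{M\in\mathcal P_e}\mu(M)\Phi(M,N).
\]
By \eqref{eq:adj} and the orthogonality of characters, $\kappa_e(N)$ is the proportion of substitutions $h:X_d\to X_e$ with $h\cdot N=0$. This condition depends only on the row space of $h_1$, or in the bilinear case on the pair of row spaces of $h_1,h_2$. Let $\nu_c(N)$ count the spaces, or pairs of spaces, of dimension $c$ on which $N$ vanishes. Then
\begin{equation}\label{eq:kappa}
\kappa_e(N)=\sum_{c\le e}a_{e,c}\,\nu_c(N),
\end{equation}
where the $a_{e,c}$ are positive and independent of $N$.

For $e<d$, the function $\kappa_e$ is $\mathfrak S$-invariant by induction and Lemma \ref{lem:inv}. The system \eqref{eq:kappa} is triangular, so $\nu_c$ is invariant for $c<d$. The function $\nu_d$ is the indicator of the zero pencil, which is neutral, so $\nu_d$ is invariant too. Hence $\kappa_d$ is invariant. Consequently, for all $N\in\mathcal P_d$,
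\[
\sum_{M\in\mathcal P_d}\mu(\pi M)\Phi(M,N)=\kappa_d(\pi N)=\kappa_d(N)=\sum_{M\in\mathcal P_d}\mu(M)\Phi(M,N).
\]
Since $\Phi$ is invertible, $\mu(\pi M)=\mu(M)$.
\end{proof}

\section{A mirror for the forms graphs}

We return to the forms graph $\Gamma$ on $X=X_d$, with distinct vertices $x,y$. After a translation we have $x=0$. Let $K$ be the group of invertible substitutions that fix $y$.

\begin{theorem}\label{thm:forms}
The group $\mathfrak S$ acts on the set of $K$-orbits on $X$, and hence on $V^K$, in such a way that:
\begin{enumerate}
\item[\rm(i)] $\pi\{sy\}=\{\pi(s)y\}$ for $\pi\in\mathfrak S$ and $s\in F$;
\item[\rm(ii)] the action preserves orbit sizes and commutes with $A$;
\item[\rm(iii)] for each transposition $\tau$, the map $1-\tau$ has rank at most one on $(EV)^K$.
\end{enumerate}
In particular, the $K$-orbits and the transposition $(0\;1)$ form a mirror for $x,y$.
\end{theorem}
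\begin{proof}
Send the orbit of $z$ to the class of $(y,z)$. This is a bijection from the $K$-orbits to the classes whose first entry has the same rank as $y$. Transport the action of Lemma \ref{lem:act} along it.

(i) The pencil $(y,sy)$ is equivalent to the direct sum of an $s$-primary pencil $(y_0,sy_0)$ and a zero pencil. Apply \eqref{eq:action}.

(ii) The size of a class is $|\Gamma_{\rho(y)}(0)|$ times the size of the corresponding orbit. So orbit sizes are preserved by Lemma \ref{lem:size}, and $\mathfrak S$ acts orthogonally on $V^K$. Put $U_j=(E_0V+\cdots+E_jV)^K$. The restriction $f\mapsto f(y,\cdot)$ maps $W_j$ onto the complexification of $U_j$. Indeed, a preimage of $h$ is given by $f(g\cdot y,z)=h(g^{-1}\cdot z)$ for invertible $g$, with $f=0$ elsewhere. By Lemma \ref{lem:act}, each $U_j$ is $\mathfrak S$-invariant. So is the orthogonal complement $(E_jV)^K$ of $U_{j-1}$ in $U_j$. These complements are the eigenspaces of $A$ on $V^K$.

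(iii) Write $\tau=(s\;t)$. The complexification of $U_1$ is spanned by the functions $f_N(z)=\Phi((y,z),N)$, where $N=(v,u)$ and $\rho(v)\le1$. We have $\tau f_N=f_{\tau N}$. If $N$ is neutral then $\tau f_N=f_N$.

Suppose that $N$ is not neutral. Each nonempty primary summand contributes at least 1 to $\rho(v)$. So $N$ is equivalent to $(0,u_0)\oplus(v_0,cv_0)$, where $c\in F$ and $v_0$ is invertible with $\rho(v_0)=1$. Here we used that the forms of the same size as $v_0$ make up a one-dimensional space over $F$. Thus
\[
r((y,z),N)=\rank u_0\cdot\rank y+\rank v_0\cdot\rank(z-cy).
\]
Put $\varphi_c(z)=b^{-\rho(z-cy)}$, where $b=q,\,q^2,\,-q$ in the three cases. By Lemma \ref{lem:gauss}, $f_N=\gamma\varphi_c$ and $f_{\tau N}=\gamma\varphi_{\tau(c)}$ for one scalar $\gamma$. Hence $(1-\tau)f_N$ is a multiple of $\varphi_s-\varphi_t$. This proves (iii).
\end{proof}

\begin{remark}
The automorphism $z\mapsto y-z$ also exchanges $x,y$ and permutes the $K$-orbits. It does not give a mirror if $q\ge4$. To see this, choose $s\ne0,1$ with $s\ne1-s$, and put $z=sy$, $z'=(1-s)y$. By \eqref{eq:ip}, the nonzero vector $E\hat z-E\hat z'$ is orthogonal to $E\hat x-E\hat y$.
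\end{remark}

\section{A mirror for the remaining graphs}

In this section we treat the families (b)--(d). Fix distinct vertices $x,y$. Suppose that a group $K$ of automorphisms fixes $x,y$, and that an automorphism $\sigma$ exchanges $x,y$, normalizes $K$, and satisfies $\sigma^2\in K$. Then the $K$-orbits, with $\Omega^\dagger=\sigma\Omega$, form a mirror provided that
\begin{equation}\label{eq:swap}
1-\sigma\text{ has rank at most one on }(EV)^K.
\end{equation}

For (b) and (c) we use a set $P$ of \emph{points}, on which the natural group $G$ of the graph acts. Each vertex $z$ determines a subset $P_z\subseteq P$, described in the proofs below. By the standard formulas for the dual eigenvalues \cite[Section~6.4]{bbit}, the number $|P_z\cap P_w|$ is a nonconstant affine function of $\theta^*_{\partial(z,w)}$. (Second $Q$-polynomial idempotents are postponed to Lemmas \ref{lem:unitary}, \ref{lem:cube}.) So the vertex-point incidence matrix $T$ satisfies $TT^t=cE+c'J$ with $c\ne0$, and $EV$ is isomorphic to a $G$-submodule of $\mathbb R^P$.

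Let $K$ be the stabilizer of $x$ and $y$ in $G$, and let $\sigma\in G$ exchange them. Then \eqref{eq:swap} holds if $\sigma$ moves only two $K$-orbits on $P$. So it is enough to check:
\begin{enumerate}
\item[$(*)$] $K$ is transitive on $P_x\setminus P_y$, and $\sigma$ fixes each $K$-orbit outside the symmetric difference of $P_x$ and $P_y$.
\end{enumerate}

\begin{lemma}\label{lem:b}
Condition $(*)$ holds for the graphs in {\rm(b)}.
\end{lemma}
\begin{proof}
For a Johnson or Odd graph, $P$ is the ground set, $G$ is its symmetric group, and $P_z=z$. The $K$-orbits are the nonempty sets among $x\setminus y$, $y\setminus x$, $x\cap y$, and the complement of $x\cup y$.

For a folded Johnson graph, a vertex $z$ is a partition of the ground set into halves $z_+,z_-$. The points are the 2-subsets, and $P_z$ consists of those split by $z$. Put $C_{ab}=x_a\cap y_b$. The group $K$ permutes each $C_{ab}$ arbitrarily, and has an element exchanging $C_{++}$ with $C_{--}$ and $C_{+-}$ with $C_{-+}$. So $K$ is transitive on $P_x\setminus P_y$. Let $\sigma$ exchange $C_{+-},C_{-+}$ and fix everything else. A point outside the symmetric difference lies in $C_{++}\cup C_{--}$ or in $C_{+-}\cup C_{-+}$, and in both cases $\sigma$ keeps it in its $K$-orbit.

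For a Hamming graph, the points are the pairs (coordinate, symbol), $G$ is the wreath product, and $P_z=\{(i,z_i)\}_i$. The group $K$ is transitive on the points $(i,x_i)$ with $x_i\ne y_i$. Let $\sigma$ transpose $x_i,y_i$ in each such coordinate. It fixes every point outside the symmetric difference.

For a Grassmann graph, $P$ is the set of projective points, $G$ is the general linear group, and $P_z$ is the set of points in $z$. By extending bases, the $K$-orbits are the nonempty sets among $P_x\setminus P_y$, $P_y\setminus P_x$, $P_x\cap P_y$, the remaining points of $x+y$, and the points outside $x+y$. (Compare \cite[Theorem~8.3]{seong1}.) The last three sets are $\sigma$-invariant.
\end{proof}

\begin{lemma}\label{lem:polar}
Condition $(*)$ holds for the graphs in {\rm(c)}.
\end{lemma}
\begin{proof}
Here $P$ is the set of singular points, $P_z$ is the set of points in $z$, and $G$ is the group of semisimilarities that preserve the vertex set. Let $B$ be the sesquilinear form of the polar space. We may take $B$ nondegenerate, because the graphs $B_D(q)$ and $C_D(q)$ are isomorphic for even $q$. Put $R=x\cap y$. Write the space as an orthogonal sum of hyperbolic pairs $e_i,f_i$ $(1\le i\le n)$ and an anisotropic space $L_0$, so that
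\[
x=\langle e_1,\ldots,e_n\rangle,\qquad y=\langle f_1,\ldots,f_h,e_{h+1},\ldots,e_n\rangle.
\]
Let $\sigma$ exchange $e_i,f_i$ for $i\le h$, and fix the other $e_i,f_i$ and a basis of $L_0$. We make two adjustments: in the symplectic case $\sigma$ negates $f_i$ for $i>h$, and in the unitary case $\sigma$ is conjugate-linear. Then $\sigma\in G$ exchanges $x,y$, and $B(\sigma u,\sigma v)=B(v,u)$.

Any nonzero vector of $R$ can serve as $e_n$. Any singular vector outside $R^\perp$ can serve as $f_n$, as one sees by splitting off a hyperbolic plane spanned by that vector and a vector of $R$. So the points in $R$ form at most one $K$-orbit, and so do the points outside $R^\perp$. Both sets are $\sigma$-invariant.

Next put $L_1=\langle e_1,\ldots,e_h\rangle$ and $L_2=\langle f_1,\ldots,f_h\rangle$. Write a singular vector of $R^\perp\setminus R$ as
\[
p=a+b+w+r,\qquad a\in L_1,\quad b\in L_2,\quad w\in L_0,\quad r\in R.
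\]
If $a=0$ or $b=0$, then $w=0$ and $p\in x\cup y$. By Witt's theorem, each isometry of $R^\perp$ that preserves $x$ and $y$ extends to an element of $K$. Such isometries include the maps $v\mapsto v-\ell(v)r$, with $\ell$ a functional vanishing on $R$; these remove $r$ from $p$. They also include $GL(L_1)$, acting contragrediently on $L_2$. Hence the $K$-orbit of $p$ is determined by $w$, by $B(a,b)$, and by which of $a,b$ vanish. In particular $K$ is transitive on $P_x\setminus P_y$.

Finally let $a,b\ne0$. We may scale $p$ so that $\sigma w=w$, since $\dim L_0\le1$ in the unitary case. As $B(\sigma b,\sigma a)=B(a,b)$, the vectors $p$ and $\sigma p$ lie in the same $K$-orbit.
\end{proof}

\begin{lemma}\label{lem:unitary}
Condition \eqref{eq:swap} holds for the second $Q$-polynomial idempotent of ${}^2A_{2D-1}(q)$.
\end{lemma}
\begin{proof}
This idempotent belongs to the least eigenvalue and has rank $(q^{2D}+q)/(q+1)$. The local graph $\Gamma(x)$ is a disjoint union of $(q^{2D}-1)/(q^2-1)$ cliques of size $q$. With $k=\partial(x,y)$, each clique either lies in $\Gamma_{k+1}(y)$, or has one vertex in $\Gamma_{k-1}(y)$ and the rest in $\Gamma_k(y)$. For these facts see \cite[Section~9.4]{bcn}.

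Keep the notation of Lemma \ref{lem:polar}; now $L_0=0$. A neighbor of $x$ has the form $(x\cap p^\perp)+\langle p\rangle$ with $p\notin x$ singular. If $p\in R^\perp$ and $B(a,b)=0$, then this neighbor contains $b$, so we may take $p\in y$. The points of $R^\perp$ with $B(a,b)\ne0$ form one $K$-orbit, because $B(a,b)$ has trace zero and scaling $p$ multiplies it by an arbitrary nonzero norm. So $K$ has at most three orbits on $\Gamma(x)$, and at most two if $k=D$. They must be the nonempty sets $\Gamma(x)\cap\Gamma_j(y)$.

Let $Z$ be the space of vectors supported on $\Gamma(x)$ that sum to zero on each clique. By the above, $\dim Z^K=1$. For $f\in Z$, equation \eqref{eq:ip} gives $\|Ef\|^2=|X|^{-1}(\theta_0^*-\theta_1^*)\|f\|^2$ and $\langle Ef,E\hat x\rangle=0$. So $E$ is injective on $\mathbb R\hat x\oplus Z$, and comparing dimensions shows that the image is $EV$. Hence $\dim(EV)^K=2$. The map $\sigma$ fixes $E\hat x+E\hat y$, which is nonzero since $\theta_k^*/\theta_0^*=(-q)^{-k}$. This gives \eqref{eq:swap}.
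\end{proof}

\begin{lemma}\label{lem:cube}
Condition \eqref{eq:swap} can be met for the cubes and the graphs in {\rm(d)}, for each allowed $E$.
\end{lemma}
\begin{proof}
The vertices are the vectors $z\in\{\pm1\}^n$, possibly restricted to have product 1 and possibly taken up to sign. For some $j\in\{1,2,n-1\}$, the space $EV$ is spanned by the monomials $\prod_{i\in T}z_i$ with $|T|=j$. Take $x=(1,\ldots,1)$ and $Y=\{i\mid y_i=-1\}$. Let $K$ consist of the coordinate permutations that preserve $Y$, and let $\sigma$ be multiplication by $y$. Then $(EV)^K$ is spanned by the sums of the monomials with a given value of $|T\cap Y|$. The map $\sigma$ multiplies such a sum by $(-1)^{|T\cap Y|}$. For our values of $j$, at most one odd value of $|T\cap Y|$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A mirror exists by Theorem \ref{thm:forms} and Lemmas \ref{lem:b}--\ref{lem:cube}. Apply Proposition \ref{prop:mirror}.
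\end{proof}

\section{The Norton algebra of the bilinear forms graph}

In this section $\Gamma$ is the graph of $m\times n$ matrices, and we assume \eqref{eq:TWhyp}. We use the notation of Section 7, with $x=0$ and $k=\rank y$. The following facts are from \cite[Section~7 and Propositions~10.9, 12.8, 12.14]{TW}.
\begin{itemize}
\item The span $S$ of the vectors $E\widehat O_i$ has dimension 6 and contains $E\hat x,E\hat y$.
\item The space $\Sym(S)$ is the orthogonal complement of $E\hat x-E\hat y$ in $S$.
\item The subspace $\omega^\perp$ of $S$ has dimension 5. It is spanned by the images of $E\hat y$ under the powers of the map $u\mapsto E\hat x\star u$.
\item The space $\omega^\perp\cap\Sym(S)$ has dimension 4, and lies in the subalgebra generated by $E\hat x+E\hat y$.
\end{itemize}
Section 11 of \cite{TW} conjectures that $S$ and $\Sym(S)$ are closed under $\star$. Conjectures 12.10 and 12.16 of \cite{TW} assert that $E\hat x,E\hat y$ generate $\omega^\perp$, and that $E\hat x+E\hat y$ generates $\omega^\perp\cap\Sym(S)$.

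\begin{theorem}\label{thm:conj}
The subalgebra of the Norton algebra generated by $E\hat x,E\hat y$ is $S$. The subalgebra generated by $E\hat x+E\hat y$ is $\Sym(S)$. Thus the first two conjectures are true and the last two are false.
\end{theorem}

\noindent The proof needs two lemmas. As in \cite{huang}, we compute with characters. Identify $\sum_v f(v)\chi_v$ with the function $f$ on the rank one matrices. On the complexification of $EV$ we then have
\[
(f\star f')(v)=\sum_w f(w)f'(v-w),
\]
where $w$ and $v-w$ have rank one. For $v=ab^t$ this means that $w\in(C_1\cup C_2)\setminus\{0,v\}$, where $C_1=\{ac^t\mid c\in F^n\}$ and $C_2=\{cb^t\mid c\in F^m\}$. Note that $C_1\cap C_2=Fv$.

Put $\eta(v)=\psi(-a^tyb)$. Then $|X|E\hat x$ is the constant function $\mathbf 1$, and $|X|E\hat y=\eta$. Let $\alpha,\beta,\delta$ be the indicator functions of the conditions $a^ty=0$, $yb=0$, $a^tyb=0$, respectively.

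\begin{lemma}\label{lem:sub}
The spaces $S$ and $\Sym(S)$ are subalgebras.
\end{lemma}
\begin{proof}
By \eqref{eq:adj}, $K$ acts on the matrices $ab^t$ through the pairs of invertible maps that preserve the form $a^tyb$. Take $y={\rm diag}(I_k,0)$. One sees that an orbit is determined by the values of $a^tyb$, $\alpha$, $\beta$. There are $q-1$ possibilities with $a^tyb\ne0$ and four others. So $\dim(EV)^K\le q+3$.

Let $\mathfrak H$ be the stabilizer of 0 and 1 in $\mathfrak S$, and let $S'$ be its fixed space in $(EV)^K$. By Theorem \ref{thm:forms}, $\mathfrak H$ acts on $V^K$ orthogonally, respects $A$ and $\circ$, and fixes $\hat x,\hat y$. So $S'$ is a subalgebra. It contains $S$, since each $\widehat O_i$ is an expression. It is orthogonal to the vectors $E\widehat{sy}-E\widehat{ty}$ with $s,t\notin\{0,1\}$. By \eqref{eq:ip} the vectors $E\widehat{sy}$ form a regular simplex, so these differences span a space of dimension $q-3$. Hence $\dim S'\le6$ and $S'=S$.

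By Proposition \ref{prop:mirror}(iii), the reflection along $E\hat x-E\hat y$ is an automorphism of $S$. Its fixed space $\Sym(S)$ is therefore a subalgebra.
\end{proof}

\begin{lemma}\label{lem:prod}
We have
\begin{align*}
\mathbf 1\star\mathbf 1&=(q^n+q^m-q-2)\mathbf 1,\\
\mathbf 1\star\eta&=q^n\alpha+q^m\beta-q\delta-\mathbf 1-\eta,\\
\mathbf 1\star\alpha&=(q^n-q-1)\alpha+(q^{m-k}-1)\mathbf 1,\\
\mathbf 1\star\beta&=(q^m-q-1)\beta+(q^{n-k}-1)\mathbf 1,\\
\mathbf 1\star\delta&=(q-1)(q^{n-1}\alpha+q^{m-1}\beta)-q\delta+(q^{n-1}+q^{m-1}-2)\mathbf 1,\\
\alpha\star\beta&=(q^{n-k}-1)\alpha+(q^{m-k}-1)\beta-q\,\alpha\beta,
\end{align*}
where $\alpha\beta$ is the pointwise product.
\end{lemma}
\begin{proof}
Give each function the value 1 at the zero matrix. Then
\[
(\mathbf 1\star f)(v)=\sum_{C_1}f+\sum_{C_2}f-\sum_{Fv}f-1-f(v).
\]
The three sums are listed below, with the functions evaluated at $v$.
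\[
\begin{array}{c|ccc}
f&C_1&C_2&Fv\\\hline
\mathbf 1&q^n&q^m&q\\
\eta&q^n\alpha&q^m\beta&q\delta\\
\alpha&1+(q^n-1)\alpha&q^{m-k}&1+(q-1)\alpha\\
\beta&q^{n-k}&1+(q^m-1)\beta&1+(q-1)\beta\\
\delta&q^{n-1}(1+(q-1)\alpha)&q^{m-1}(1+(q-1)\beta)&1+(q-1)\delta
\end{array}
\]
This gives the first five formulas. Next, $(\alpha\star\beta)(v)$ counts the $w\in(C_1\cup C_2)\setminus\{0,v\}$ with $\alpha(w)=\beta(v-w)=1$. When $(\alpha(v),\beta(v))$ is $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, the count is respectively
\[
0,\qquad q^{n-k}-1,\qquad q^{m-k}-1,\qquad (q^{n-k}-2)+(q^{m-k}-2)-(q-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
The functions $\mathbf 1,\eta,\alpha,\beta,\delta$ satisfy $f(-v)=\overline{f(v)}$, so they represent real vectors. By Lemma \ref{lem:prod}, their span is invariant under $u\mapsto E\hat x\star u$. It contains $E\hat y$, so it contains $\omega^\perp$. By dimension it equals $\omega^\perp$. The functions $\alpha,\beta$ are supported where $\eta=1$, so they are orthogonal to $\mathbf 1-\eta$. Thus $\alpha,\beta\in\omega^\perp\cap\Sym(S)$.

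On the set where $\delta=1$, each member of $\omega^\perp$ is an affine function of $(\alpha,\beta)$. All four values of $(\alpha,\beta)$ occur on this set, because $2\le k<m<n$. Hence $\alpha\beta\notin\omega^\perp$, and so $\alpha\star\beta\notin\omega^\perp$.

It follows that the subalgebra generated by $E\hat x,E\hat y$ properly contains $\omega^\perp$, and that the subalgebra generated by $E\hat x+E\hat y$ properly contains $\omega^\perp\cap\Sym(S)$. By Lemma \ref{lem:sub} these subalgebras lie in $S$ and $\Sym(S)$, respectively. Comparing dimensions finishes the proof.
\end{proof}

\section{Some graphs that are not fully balanced}

In this section $E$ belongs to the second largest eigenvalue. Our first two examples have the intersection numbers of a Hamming graph and a Grassmann graph. So neither \eqref{eq:bb} nor \eqref{eq:full} is decided by the intersection numbers. The Doob graphs play the same role in \cite{NT} for the Norton-balanced condition.

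\begin{proposition}
A Doob graph with at least one Shrikhande factor is not bbalanced.
\end{proposition}
\begin{proof}
Realize the Shrikhande graph on the group of triples $(z_1,z_2,z_3)$ of fourth roots of unity with product 1. The neighbors of the identity are the permutations of $(1,i,-i)$. The eigenspace for the eigenvalue 2 consists of the functions $\sum_j(c_jz_j+\overline{c_jz_j})$ with $c\in\mathbb C^3$. Viewed as functions of one coordinate of the Doob graph, they form a subalgebra of $EV$. In this subalgebra $(c\star c')_1=\overline{c_2c'_3+c_3c'_2}$, and cyclically.

Let $x,y$ differ only in this coordinate, where they are $(1,1,1)$ and $(i,i,-1)$. Then $E\hat x-E\hat y$ is a multiple of $c=(1+i,1+i,2)$. We compute $c\star(c\star c)=(12c_1,12c_2,8c_3)$, which is not a multiple of $c$. But $c\star(c\star c)$ is a linear combination of the differences \eqref{eq:bb} with $\ell=3$.
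\end{proof}

\noindent We recall the twisted Grassmann graph \cite{vDK}. Fix a hyperplane $H$ of ${\rm GF}(q)^{2D+1}$. The \emph{large} vertices are the $(D+1)$-spaces not contained in $H$, and the \emph{small} vertices are the $(D-1)$-spaces in $H$. Two vertices of the same kind are adjacent if they meet in a hyperplane of each. Two vertices of different kinds are adjacent if one contains the other.

\begin{proposition}
A twisted Grassmann graph is not bbalanced.
\end{proposition}
\begin{proof}
Take $x$ small and $y$ large with $x\subset y$. Put $Y=y\cap H$, $\Lambda=\Gamma(x)\cap\Gamma(y)$, and $\zeta(z)=|\Gamma(z)\cap\Lambda|$. By \cite[Corollary~3.8]{norton2}, there are constants $c\ne0$, $c'$, $c''$ such that $E\hat u\star E\hat u=c''E\hat u$ for all $u$, and
\[
E\hat u\star E\hat w=c\sum_{z\in\Gamma(u)\cap\Gamma(w)}E\hat z+c'(E\hat u+E\hat w)
\]
for adjacent $u,w$. Apply this twice. Modulo $E\hat x-E\hat y$, the vector $(E\hat x-E\hat y)\star(E\hat x\star E\hat y)$ is $c^2$ times
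\begin{equation}\label{eq:kite}
\sum_{z\in\Gamma(x)\cap\Gamma_2(y)}\zeta(z)E\hat z-\sum_{z\in\Gamma(y)\cap\Gamma_2(x)}\zeta(z)E\hat z.
\end{equation}
Let $\Omega_1$ and $\Omega_2$ be the sets of large and small vertices in $\Gamma(x)\cap\Gamma_2(y)$. We find $\zeta$.
\begin{itemize}
\item Let $z\in\Omega_1$, so $z\cap y=x$. Modulo $x$, the neighbors of $z$ in $\Lambda$ are the transversals of two skew projective lines, except the one in $H$. So $\zeta(z)=q^2+2q$.
\item Let $z\in\Omega_2$. Its large neighbors in $\Lambda$ are the spaces $z+L$ with $x\subset L\subset y$, $\dim L=D$, $L\ne Y$. Its small neighbors in $\Lambda$ are the hyperplanes of $Y$ through $x\cap z$, other than $x$. So $\zeta(z)=2q$.
\item Let $z\in\Gamma(y)\cap\Gamma_2(x)$; then $z$ is large. Its only small neighbor in $\Lambda$ is $z\cap Y$. Its large neighbors in $\Lambda$ are the hyperplanes of $y+z$ through $x$, other than $y$ and $(y+z)\cap H$. So $\zeta(z)=q^2+q$.
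\end{itemize}
Suppose that the graph is bbalanced. Then \eqref{eq:kite} is a multiple of $E\hat x-E\hat y$. Subtracting $q^2+q$ times the vector in \eqref{eq:BSC} with $(i,j)=(1,2)$, we find that $E\widehat\Omega_1-(q-1)E\widehat\Omega_2$ is such a multiple too. So it is orthogonal to $E\hat w$ for $w\in\Lambda$. By \eqref{eq:ip} and $\theta_1^*\ne\theta_2^*$, the number
\[
|\Gamma(w)\cap\Omega_1|-(q-1)|\Gamma(w)\cap\Omega_2|
\]
is independent of $w\in\Lambda$. A small $w\in\Lambda$ has a neighbor in $\Omega_2$, and it has none in $\Omega_1$ because $x+w=Y$. So the number is negative. A large $w\ne y$ containing $Y$ lies in $\Lambda$ and has no neighbor in $\Omega_2$. So the number is nonnegative, a contradiction.
\end{proof}

\noindent The last example shows that \eqref{eq:full} is strictly stronger than \eqref{eq:bb}.

\begin{proposition}
For even $n\ge6$, the graph of quadratic forms on ${\rm GF}(2)^n$ {\rm\cite[Section~9.6]{bcn}} is bbalanced but not fully balanced.
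\end{proposition}
\begin{proof}
Complete ${\rm GF}(2)^n$ to a projective space. Record an affine line $\ell$ by its two affine points $a,b$, and a line at infinity by its three directions $c,d,c+d$. Let $\chi_\ell(z)$ be the product of $(-1)^{z(a)}$ over the recorded vectors $a$. This is the character indexed by the symmetric matrix $\sum aa^t$, and these matrices are exactly the symmetric matrices of rank 1 or 2. Summing over the neighbors of 0 shows that $\chi_\ell$ has eigenvalue $\frac43(2^{n-1}-1)(2^{n-2}-1)-1$. This is the second largest eigenvalue, and its multiplicity $(2^{n+1}-1)(2^n-1)/3$ is the number of lines. So we may identify $EV$ with the space of functions on lines.

For skew lines, the sum of the two matrices has rank at least 3. It follows that $\chi_\ell\chi_{\ell'}=\chi_{\ell''}$ exactly when the three lines are the sides of an affine triangle, or are distinct and coplanar with a common point at infinity. Hence $f\mapsto\mathbf 1\star f$ is the adjacency map of the strongly regular graph of intersecting lines. Writing $\tilde f(p)$ for the sum of $f$ over the lines through a point $p$, we have
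\begin{equation}\label{eq:lines}
(\mathbf 1\star f)(\ell)=\sum_{p\in\ell}\tilde f(p)-3f(\ell).
\end{equation}

Take $x=0$ and put $\eta(\ell)=\chi_\ell(y)$. Then $|X|E\hat x=\mathbf 1$ and $|X|E\hat y=\eta$. Translation by $y$ exchanges $x,y$ and acts on $EV$ as pointwise multiplication by $\eta$. By strong regularity, $\Span\{\mathbf 1,\eta,\mathbf 1\star\eta\}$ is invariant under $f\mapsto\mathbf 1\star f$. By translation it is also invariant under $f\mapsto\eta\star f$. The translation changes each vector of this span by a multiple of $\mathbf 1-\eta$. This proves \eqref{eq:bb}.

Now let $y$ be nondegenerate, and put $\varepsilon(a)=(-1)^{y(a)}$. Then $w=\sum_a\varepsilon(a)$ is nonzero, and $\sum_a\varepsilon(a)\varepsilon(a+c)=0$ for $c\ne0$. Define functions $g,h$ that vanish on the lines at infinity, with $g=\varepsilon(a)+\varepsilon(b)$ and $h=(1+\varepsilon(a)\varepsilon(b))/2$ on the affine line $\{a,b\}$. We have $\tilde\eta(a)=w\varepsilon(a)-1$ at affine points and $\tilde\eta=-1$ at infinity. On $\{a,b\}$, the value of $g\star g$ is $2\sum_{c\ne a,b}(\varepsilon(a)+\varepsilon(c))(\varepsilon(c)+\varepsilon(b))$. On a line at infinity it is a combination of the vanishing sums above. Therefore
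\[
\mathbf 1\star\eta=wg-3\cdot\mathbf 1-3\eta,\qquad g\star g=2wg+4(2^n-4)h.
\]
So $h$ is the value of an expression. Since $\eta h=h$, condition \eqref{eq:full} would make
\[
\mathbf 1\star h-\eta\star h=(\mathbf 1-\eta)(\mathbf 1\star h)
\]
a multiple of $\mathbf 1-\eta$. Then $\mathbf 1\star h$ would be constant on the lines with $\eta=-1$. But $\tilde h(a)=(2^n+w\varepsilon(a))/2-1$ at affine points, and $\tilde h=2^{n-2}$ at infinity. By \eqref{eq:lines}, the value of $\mathbf 1\star h$ on a line with $\eta=-1$ is $5\cdot2^{n-2}-2$ if the line is affine, and $3\cdot2^{n-2}$ otherwise. Both kinds of line occur, and the two values differ.
\end{proof}

\section{Directions for future research}

We close with two questions that the present results leave open.

\begin{problem}
Classify the fully balanced graphs. We have not treated the Hemmeter graphs, the Ustimenko graphs, the remaining quadratic forms graphs, or the new families in \cite{QXGK}. Is every fully balanced graph of sufficiently large diameter distance-transitive?
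\end{problem}

\begin{problem}
Is every distance-transitive $Q$-polynomial graph fully balanced? Our proof goes family by family, and a uniform argument would be of interest.
\end{problem}

\end{document}
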